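# Sticky diffusions on manifolds with corners: well-posedness and a first-order Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusions on a compact manifold with corners that stick to faces of every codimension and follow a different elliptic SDE on each face. We prove that such a process exists and is unique in law from every starting point, and that it is strong Feller and exponentially ergodic. We then give an Euler scheme whose iterates lie exactly on the faces. With $O(1/h)$ expected steps per unit time, its weak error is $O(h)$ for Hölder observables, uniformly in time. A variant has total variation error $O(h\log(1/h))$. No regularity of the backward equation is assumed.

## 1. Introduction

### 1.1 The problem and previous results

Particles with short-range adhesion form and break bonds. Their configuration therefore moves among manifolds of different dimensions, with different dynamics on each [3]. Bou-Rabee and Holmes-Cerfon [2, §5] listed three steps needed to simulate such systems: sticky boundaries in higher dimensions, manifolds, and, "perhaps the most challenging", sticky corners. Jiang and Holmes-Cerfon [1] name the same goals. This paper carries out all three steps for transversal constraints.

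The best previous convergence results that I know are these.

- Jiang and Holmes-Cerfon [1] obtain weak order one in dimension one, assuming that the backward solution has four bounded derivatives.
- Sharma [4] obtains weak order one in smooth domains, without corners or boundary diffusion, under a similar assumption.
- Meier, Li and Zhang [5] treat flat boundaries, including orthants, with boundary diffusion. Their Markov chains are first order in the spatial step, which gives error $O(n^{-1/2})$ with $n$ jumps.

Well-posedness is classical for smooth boundaries [6, 7]. With corners it is known for special structures, such as coordinates driven by independent Brownian motions [8, 9] and time changes of reflected Brownian motion [10]. I know of no such theorem for general face-dependent dynamics.

Corners obstruct the usual error analysis. In a wedge of angle $\vartheta\in(\pi/2,\pi)$, the harmonic function $r^{\pi/\vartheta}\sin(\pi\theta/\vartheta)$ vanishes on both sides and has unbounded second derivatives. So the backward solution cannot be expected to be even $C^2$.

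### 1.2 Setting

Let $q_1,\dots,q_m$ be smooth functions on a smooth $d$-manifold $\mathcal N$. Suppose that $M=\{q_1\ge0,\dots,q_m\ge0\}$ is compact and connected. Put
$$I(x)=\{i:q_i(x)=0\},\qquad F_I=\{x\in M:I(x)=I\},\qquad M_I=\overline{F_I}.$$
We assume the following.

- **(H1)** At each $x\in M$, the differentials $dq_i(x)$, $i\in I(x)$, are linearly independent.
- **(H2)** Each nonempty face carries an operator $L_I=A_I+B_I$. Here $A_I$ is a second-order operator on $M_I$ with no zeroth-order term, smooth and elliptic up to the boundary of $M_I$. The term $B_I$ is a smooth vector field of $\mathcal N$ defined along $M_I$.
- **(H3)** $B_Iq_i>0$ on $M_I$ for every $i\in I$.

No relation between the operators on different faces is required. Write $L\varphi(x)=L_{I(x)}\varphi(x)$. A *sticky diffusion* is a continuous $M$-valued process $X$ such that
$$\varphi(X_t)-\int_0^tL\varphi(X_s)\,ds$$
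is a martingale for every $\varphi\in C^\infty(M)$.

The boundary behaviour in [1] corresponds to $L_\emptyset=a\partial_x^2+b\partial_x$ and $L_{\{1\}}=(a(0)/\kappa)\partial_x$. Sticky-particle dynamics of the kind in [3] correspond to a Riemannian metric, smooth weights $w_I>0$, and
$$L_I\varphi=\frac1{w_I}\operatorname{div}_I(w_I\nabla_I\varphi)+\sum_{i\in I}\frac{w_{I\setminus i}}{w_I}\,n_{I,i}\varphi, \tag{1.1}$$
where $n_{I,i}$ is the inward unit normal to $M_I$ in $M_{I\setminus i}$.

Call $f$ *facewise smooth* if each restriction $f|_{F_I}$ extends smoothly to $M_I$. Its $C^4$ norm is the largest $C^4$ norm of these extensions. The indicator of a face is an example.

### 1.3 Results

Assume (H1)–(H3) throughout.

**Theorem 1 (the process).** For every initial law there is a sticky diffusion, and it is unique in law. It is a strong Markov process. Let $P_t$ be its semigroup. There are $\alpha\in(0,1)$, $\mu>0$ and $C$ such that
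$$\|P_t\phi\|_{C^{1+\alpha}(M)}\le Ct^{-(1+\alpha)/2}\|\phi\|_\infty\qquad(0<t\le1)$$
for all bounded Borel $\phi$. There is a unique invariant law $\pi$, and
$$\sup_x\|P_t(x,\cdot)-\pi\|_{TV}\le Ce^{-\mu t}.$$
For (1.1), $\pi$ is proportional to $\sum_Iw_I\,\mathrm{vol}_{F_I}$.

Algorithms A and B are defined in Section 2. Both produce a process $X^h$ on $[0,T]$ from a starting point $x$.

**Theorem 2 (weak order one).** Let $0<\beta\le1$. There is $C$ such that the following holds for all $h\le1/100$, $T>0$ and $x\in M$. Algorithm A takes at most $C(1+T)/h$ steps in expectation, and
$$|\mathbb E\phi(X_T^h)-P_T\phi(x)|\le Ch\|\phi\|_{C^\beta}$$
for all $\phi\in C^\beta(M)$. For all facewise smooth $f$,
$$\Big|\mathbb E\int_0^Tf(X^h_t)\,dt-\int_0^TP_tf(x)\,dt\Big|\le C(1+T)h\|f\|_{C^4}.$$

In particular, the expected fraction of time spent on $F_I$ is $\pi(F_I)+O(h+1/T)$.

**Theorem 3 (total variation).** There are $h_0>0$ and $C$ such that the following holds for all $h\le h_0$, $T>0$ and $x\in M$. Algorithm B takes at most $C(T+\log(1/h))/h$ steps in expectation, and
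$$\|\mathrm{Law}(X_T^h)-P_T(x,\cdot)\|_{TV}\le Ch\log(1/h).$$

The constants depend on $M$ and the operators, including on $d$ and $m$. Assumption (H1) excludes particle configurations with linearly dependent contacts. Unlike the scheme in [1], ours has variable time steps.

Several ingredients have precedents. Leaving a face at a rate inversely proportional to the jump length is the rule in [2, 5]. Lyapunov functions are used to count boundary steps in [1, 11]. Graded discretization near corners is classical for finite elements [12], and our weighted norms are in the spirit of [13].

The main new estimates are Proposition 8 and Lemma 4(c). The first bounds the singularities of the backward solution using only the *two* nearest inactive constraints, whatever the codimension. The second shows that these singularities are summable along the scheme.

## 2. The scheme

### 2.1 Charts

By (H1), the $q_i$ that vanish at a point can be completed to local coordinates. Cover $M$ by finitely many such charts, and multiply all coordinates and all $q_j$ by a large constant. We can then assign measurably to each $x\in M$ a chart containing the cube of radius 2 about $x$, such that on this cube

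> each $q_j$ either is a coordinate, which we label by $j$, or satisfies $q_j\ge1$.

In a chart, $\nabla$ denotes the full gradient. On $F_I$, $D$ denotes the gradient in the directions $j\notin I$. Then
$$L_I=\tfrac12a_I:D^2+b_I\cdot\nabla,\qquad \lambda\le a_I\le\Lambda,\qquad \sum_l|b_I^l|\le b_*,$$
and $b_I^i>0$ for $i\in I$. Choose $\sigma_I$ with $\sigma_I\sigma_I^{\mathsf T}=a_I$, and set
$$c_0=\min\{1,(128d\Lambda)^{-1},(16b_*)^{-1}\},\qquad \alpha=\lambda/(16\Lambda).$$

List the *positive* numbers among $q_1(x),\dots,q_m(x)$ and append $1,1$. Let $\rho_1(x)\le\rho_2(x)$ be the two smallest entries of this list.

### 2.2 One phase

A *phase* with parameters $\ell\in(0,1]$ and $\varepsilon\in(0,1/8]$ advances time by $\ell^2$. Put $\delta=\varepsilon\ell$.

To *round* a point, replace each constraint coordinate $y_j\in(0,\delta)$, independently, by $\delta$ with probability $y_j/\delta$ and by $0$ otherwise.

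The phase first rounds its initial point. It then repeats the following step in the chart of the current point $x$, with $I=I(x)$.

1. **Step size.** Put $\rho=\min(\ell,\rho_1(x))$ and
$$\bar\Delta=c_0\min\big\{\rho^2,\ \delta\rho\,(2+\log(\ell/\rho))^2\big\}.$$
If the time left in the phase is at least $2\bar\Delta$, take $\Delta=\bar\Delta$. Otherwise let $\Delta$ be the time left.
2. **Euler move in the face.** In the directions outside $I$, set $Y=x+\Delta b_I(x)+\sqrt\Delta\,\sigma_I(x)\xi$, where $\xi$ is a vector of independent fair signs. Keep $Y_i=0$ for $i\in I$.
3. **Capture.** Round $Y$ to obtain $Z$.
4. **Release.** Independently of the above, choose *at most one* index $i\in I$, taking $i$ with probability $\Delta b_I^i(x)/\delta$. The next point is $X'=Z+\delta e_i$, or $X'=Z$ if no index is chosen.

Paths are constant between steps.

In both algorithms, $R$ is the time remaining until $T$, and $\ell^2=\min(1,R/2)$.

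**Algorithm A.** While $R>h^{2/\beta}$, run a phase with parameters $(\ell,h\ell^{-\beta/2})$. Then stay put until time $T$.

**Algorithm B.** While $\sqrt R>h\rho_1(x)$ at the current point $x$, run a phase with parameters $(\ell,h)$. Then draw $Y\sim N(x,Ra_I(x))$ in the coordinates of the current face. Output $Y$ if $|Y-x|_\infty<\rho_1(x)/2$, and output $x$ otherwise.

Until the last two units of time, both algorithms simply repeat the *unit phase*, with parameters $(1,h)$.

### 2.3 Scaling and elementary properties

In Sections 3–5, the constants $c,C$ depend only on $d,m,\lambda,\Lambda,c_0$, on bounds for $a_I,b_I$ and their derivatives in the chart cubes, and on bounds for the first two derivatives of the $q_j$ there.

Divide the coordinates and the $q_j$ by $\ell\le1$, and divide time by $\ell^2$. This replaces $a_I,b_I$ by $a_I(\ell\,\cdot),\ \ell b_I(\ell\,\cdot)$ and preserves all these bounds. It turns a phase $(\ell,\varepsilon)$ into a phase $(1,\varepsilon)$. **It therefore suffices to study the unit phase with $h\le1/8$.**

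The function $\omega(r)=r(2+\log(1/r))^2$ increases on $(0,1]$. It satisfies $\omega(1)=4$ and $\int_0^1dr/\omega(r)=1/2$. By induction on the steps, every $q_j$ stays in $\{0\}\cup[h,\infty)$, and
$$c_0h^2\le\Delta\le2c_0\min\{\rho_1^2,h\omega(\rho_1)\}\le8c_0h,\qquad |Y-x|_\infty\le\rho_1/4. \tag{2.1}$$
So the Euler move never leaves the face. The release probabilities sum to at most $1/2$, so the scheme is well defined.

Rounding preserves means. Hence $\mathbb E(X'-x)=\Delta b_I(x)$, and $|X'-x|\le C\sqrt\Delta$ by (2.1). Consequently, for every $j$,
$$|\mathbb E[q_j(X')-q_j(x)]|\le C\Delta,\qquad|q_j(X')-q_j(x)|\le C\sqrt\Delta. \tag{2.2}$$
One-step expectations are always conditional on the past, and primes denote values after the step.

For $j\notin I$, let $\kappa_j=\mathbb P(q_j(X')=0)$ be the capture probability, and put $\kappa=\sum_{j\notin I}\kappa_j$. Then
$$|Z_j-Y_j|\le h,\qquad\mathbb E|Z_j-Y_j|\le2h\kappa_j,\qquad \kappa_j=0\ \text{ if }q_j(x)\ge2h. \tag{2.3}$$

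## 3. Occupation estimates

Sums in this section run over the steps of a unit phase. Each summand is evaluated at the start of its step.

**Lemma 4.** The following hold uniformly in the initial point and in $h$.

(a) $\mathbb E\sum\Delta\,g(\rho_1)\le C\int_0^1g$ for every nonincreasing $g:(0,1]\to[0,\infty)$.

(b) The expected number of steps is at most $C/h$.

(c) For $0<\gamma<1$,
$$\mathbb E\sum\big(\Delta\,\rho_1^{\gamma-1}\rho_2^{-1}+h\kappa\,\rho_2^{\gamma-1}\big)\le C_\gamma .$$

*Proof.* (a) Let $\Gamma=\int_0^1g<\infty$. Define $w$ by $w(0)=0$ and
$$\frac{dw}{ds}=\int_{\min(s,2)}^2g(r/2)\,dr.$$
Then $w$ is concave and $2\Gamma$-Lipschitz, and $0\le w\le4\Gamma$.

Fix $j$ and put $q=q_j(x)$. Concavity and (2.2) give $\mathbb Ew(q')-w(q)\le C\Gamma\Delta$.

If $0<q<1$, then $q_j$ is a coordinate, and Jensen's inequality gives $\mathbb Ew(q')\le\mathbb Ew(Y_j)$. Between $q$ and $Y_j$, the second derivative of $w$ is at most $-g(q)$. Also $\mathbb E(Y_j-q)^2\ge\lambda\Delta$. Hence in all cases
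$$\mathbb Ew(q')-w(q)\le C\Gamma\Delta-\tfrac\lambda2\Delta\,g(q)1_{\{0<q<1\}}.$$
Sum over the steps and over $j$. The steps with $\rho_1=1$ contribute at most $g(1)\le\Gamma$.

(b) Take $g(r)=\max(r,h)^{-2}+1/(h\omega(r))$, whose integral is at most $3/h$. Every step except possibly the last satisfies $c_0\le\Delta g(\rho_1)$. Apply (a).

(c) Fix $i\ne j$, and write $p=q_i(x)$ and $q=q_j(x)$. For a small $\eta\in(0,1)$ to be chosen, define
$$S=p+q,\qquad \nu=(p^{1+\gamma}+q^{1+\gamma})^{1/(1+\gamma)},\qquad H=S-\nu+h1_{\{pq>0\}},$$
$$W=(\eta S+H)^\gamma-(\eta S)^\gamma .$$
On the states of the scheme, $0\le H\le2\min(p,q)\le S$. So $W\ge0$, and $W=0$ when $pq=0$.

By symmetry, suppose $p\le q$ at the current state. Put
$$\mathcal D=1_{\{0<p\le q<1\}}\big(\Delta\,p^{\gamma-1}q^{-\gamma}+h\,\mathbb P(p'q'=0)\big).$$
We claim that
$$\mathbb EW'-W\le C\Delta\rho_1^{\gamma-1}-cS^{\gamma-1}\mathcal D, \tag{3.1}$$
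where the last term is zero if $p=0$.

*Case $p=q=0$.* At most one constraint is released, so $W'=0$.

*Case $p=0<q$.* Here $W'=0$ unless $i$ is released and $q'>0$. This event has probability at most $C\Delta/h$. On it, $H'\le2h$ and $S'\ge3\rho_1/4$, so
$$W'\le\gamma(\eta S')^{\gamma-1}H'\le C_\eta h\rho_1^{\gamma-1}.$$
This gives (3.1).

*Case $p>0$.* The function $\nu$ is convex and Lipschitz. Its second derivative in the direction $(v_1,v_2)$ is
$$\gamma\,\nu^{-1-2\gamma}(pq)^{\gamma-1}(qv_1-pv_2)^2 .$$
Suppose $q<1$, and take $(v_1,v_2)=(Y_i-p,Y_j-q)$. Along the segment from $(p,q)$ to $(Y_i,Y_j)$, the last factor is constant. The other factors change by bounded ratios, by (2.1). Ellipticity gives $\mathbb E(qv_1-pv_2)^2\ge\lambda\Delta q^2$. Jensen's inequality and Taylor's formula then give
$$\mathbb E\nu'\ge\mathbb E\nu(Y_i,Y_j)\ge\nu-C\Delta+c\Delta\,p^{\gamma-1}q^{-\gamma}.$$
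If $q\ge1$, convexity and (2.2) still give $\mathbb E\nu'\ge\nu-C\Delta$. In both cases $\mathbb EH'-H\le C\Delta-c\mathcal D$.

Since $s^\gamma$ is concave and $\eta S\le\eta S+H\le2S$, it follows that
$$\mathbb E(\eta S'+H')^\gamma-(\eta S+H)^\gamma\le C_\eta\Delta S^{\gamma-1}-cS^{\gamma-1}\mathcal D,$$
with $c$ independent of $\eta$.

For the second part of $W$, use the inequality $1-s^\gamma\le\gamma(1-s)+(1-s)^2$, valid for $s\ge0$. With (2.2) it gives
$$\eta^\gamma\,\mathbb E[S^\gamma-S'^\gamma]\le C\eta^\gamma\Delta(S^{\gamma-1}+S^{\gamma-2}).$$
If $q\ge1$, then $S^{\gamma-2}\le S^{\gamma-1}$. If $q<1$, then $\Delta S^{\gamma-2}\le S^{\gamma-1}\mathcal D$, so this term is absorbed once $\eta$ is small enough. Since $S\ge\rho_1$, this proves (3.1).

We have $W<4$ whenever $\mathcal D\neq0$. Hence (3.1) also holds for $\min(W,4)$. Summing over the steps and using (a) gives $\mathbb E\sum S^{\gamma-1}\mathcal D\le C$.

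Finally, sum over the pairs. Suppose $\rho_2<1$. The pair of smallest positive constraints controls $\Delta\rho_1^{\gamma-1}\rho_2^{-1}$. If $\kappa_j>0$, choose $i\ne j$ with $0<q_i\le\rho_2$. By (2.3), $\max(q_i,q_j)$ is less than $1$ and at most $2\rho_2$, so this pair controls $h\kappa_j\rho_2^{\gamma-1}$. The steps with $\rho_2=1$ are covered by (a) and (b). ∎

## 4. Regularity of the backward equation

We work in one chart, in the model space $\mathbb O=\{x\in\mathbb R^d:x_j\ge0\text{ for }j\in J\}$. For $z=(t,x)$ put
$$Q_r(z)=(t-r^2,t]\times\{y\in\mathbb O:|y-x|_\infty<r\}.$$
The cylinders written $Q_r$ have a common, arbitrary centre. Distances are parabolic: $|z-z'|=|x-x'|+|t-t'|^{1/2}$.

The norms $\|\cdot\|_{k+\alpha}$ are the usual parabolic Hölder norms. In particular, $\|u\|_{1+\alpha}$ controls $u$, $\nabla u$, the $\alpha$-Hölder seminorm of $\nabla u$, and the $\frac{1+\alpha}2$-Hölder seminorm of $u$ in time.

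A *solution with source $f$* is a function that is locally $C^{1+\alpha}$ up to the boundary, is $C^2$ in $x$ and $C^1$ in $t$ on each open face, and satisfies $\partial_tu=L_Iu+f$ on each $F_I$.

We use two classical estimates [14, Ch. IV]. Let $\mathcal A$ be uniformly elliptic with smooth coefficients. Suppose that $Q_1$ meets at most one boundary hyperplane $\Pi$. Let $v$ be continuous on $Q_1$ and solve $(\partial_t-\mathcal A)v=F$ classically off $\Pi$. Then
$$\|v\|_{1+\alpha,Q_{1/2}}\le C\big(\|v\|_\infty+\|F\|_\infty+\|v|_\Pi\|_{1+\alpha}\big), \tag{S1}$$
$$\|v\|_{2+\alpha,Q_{1/2}}\le C\big(\|v\|_\infty+\|F\|_\alpha+\|v|_\Pi\|_{2+\alpha}\big). \tag{S2}$$
The boundary terms are omitted if there is no such $\Pi$.

In (S1), (S2) and Lemmas 5–7, the radius $1/2$ can be replaced by any $s<1$. Only the intermediate radii and the constants change.

**Lemma 5.** Let $\mathcal A_I=\frac12a_I:D^2+c_I\cdot D$, with $c_I$ smooth. Suppose that $v$ is continuous on $Q_1$ and classical on each open face, with
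$$|v|\le K,\qquad|\partial_tv-\mathcal A_Iv|\le K\rho_2^{\alpha-1}\quad\text{on each }F_I.$$
Then $\|v\|_{1+\alpha,Q_{1/2}}\le CK$, where $C$ may also depend on the $c_I$.

*Proof.* Take $K=1$ and induct on $|J|$. By induction, the restrictions of $v$ to the boundary hyperplanes are bounded in $C^{1+\alpha}$ on $Q_{7/8}$. If $|J|\le1$, (S1) finishes the proof.

In general, let $T_j$ be the operator that sets $x_j=0$ in the argument of a function. Put
$$g=v-\prod_j(1-T_j)v,$$
where the product is over the hyperplanes that meet $Q_{7/8}$. Every term in the expansion of $g$ involves only boundary values. So $\|g\|_{1+\alpha,Q_{7/8}}\le C$, and $g=v$ on $\partial\mathbb O$.

*Growth at a corner.* Let $z_0=(t_0,x_0)\in Q_{3/4}$ lie on two hyperplanes $\{x_i=0\}$ and $\{x_j=0\}$. Put
$$r=(x_i^2+x_j^2)^{1/2},\qquad G=2(x_i+x_j)-r.$$
Then $r\le G\le2r$, $|\nabla G|^2\le8$ and $a_\emptyset:\nabla^2G\le-\lambda/r$. By the choice of $\alpha$,
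$$a_\emptyset:\nabla^2G^{1+\alpha}\le(1+\alpha)G^{\alpha-1}(-\lambda+8\alpha\Lambda)\le-\tfrac\lambda2G^{\alpha-1}.$$

Let $\mathcal P=\partial_t-\mathcal A_\emptyset$ and $\varrho=(|x-x_0|^2+t_0-t)^{1/2}$. Let $\Theta$ be the function $-\sum_{l\in J}x_l^{1+\alpha}$ minus its affine Taylor polynomial at $x_0$, so that $|\Theta|\le C\varrho^{1+\alpha}$. For a small fixed $r_1\le1/8$, in the interior of $Q_{r_1}(z_0)$,
$$\mathcal PG^{1+\alpha}\ge cr^{\alpha-1},\qquad\mathcal P\varrho^{1+\alpha}\ge-Cr^{\alpha-1},\qquad\mathcal P\Theta\ge c\sum_{l\in J}x_l^{\alpha-1}-C.$$

Put $w=v-g(z_0)-\nabla g(z_0)\cdot(x-x_0)$. Then $|\mathcal Pw|\le C+\sum_{l\in J}x_l^{\alpha-1}$. On the parabolic boundary of $Q_{r_1}(z_0)$ we have $|w|\le C\varrho^{1+\alpha}$.

Compare $\pm w$ with
$$C_1\Theta+C_2\varrho^{1+\alpha}+C_3G^{1+\alpha}.$$
Choose $C_1$ to dominate the terms $x_l^{\alpha-1}$. Then choose $C_2$ to dominate the boundary values. Then choose $C_3$ to absorb the remaining negative terms. The maximum principle gives
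$$|w|\le C\varrho^{1+\alpha}\quad\text{on }Q_{r_1}(z_0). \tag{4.1}$$

*Patching.* Let $z\in Q_{1/2}$ lie in the open top-dimensional face, and put $\rho=\rho_2(z)$. If $\rho<r_1/2$, obtain $z_0$ from $z$ by setting the two smallest constraint coordinates to zero. The cylinder $Q_{\rho/2}(z)$ meets at most one hyperplane. Apply (S1), rescaled, to $w$ on this cylinder, using (4.1). If $\rho\ge r_1/2$, apply (S1) directly on $Q_{r_1/4}(z)$.

In both cases the $C^{1+\alpha}$ seminorms of $v-g$ on $Q_{c\rho}(z)$ are at most $C$, and
$$|(v-g)(z)|\le C\rho^{1+\alpha},\qquad|\nabla(v-g)(z)|\le C\rho^\alpha.$$

Take two such points $z,z'$ with $t'\le t$. If $z'\in Q_{c\rho_2(z)}(z)$, use the local seminorm bound. Otherwise $\rho_2(z)+\rho_2(z')\le C|z-z'|$, and the two pointwise bounds give the required Hölder estimate. It extends to the boundary by continuity. ∎

For a function given face by face, define
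$$\|f\|_{*,Q}=\sup_Q\rho_2^{1-\alpha}|f|+\sup\ \min\{\rho_2(z),\rho_2(z')\}\frac{|f(z)-f(z')|}{|z-z'|^\alpha}.$$
The second supremum is over pairs of points of $Q$ in the same open face. Multiplication by a facewise $C^\alpha$ function is bounded in this norm.

**Lemma 6.** A solution on $Q_1$ satisfies
$$\|u\|_{1+\alpha,Q_{1/2}}+\|D^2u\|_{*,Q_{1/2}}+\|\partial_tu\|_{*,Q_{1/2}}\le CK,$$
where $K=\|u\|_{\infty,Q_1}+\|f\|_{*,Q_1}$.

*Proof.* Move $b_I\cdot\nabla u$ into the source. Lemma 5, rescaled to a cylinder $Q_r(z)\subset Q_{7/8}$, gives
$$r|\nabla u(z)|\le CK+Cr^2\|\nabla u\|_{\infty,Q_r(z)}.$$
Let $\Sigma=\sup_{s<7/8}(7/8-s)\|\nabla u\|_{\infty,Q_s}$, which is finite. For $z\in Q_s$ take $r=\theta(7/8-s)$ with $\theta\le1/2$. This yields $\theta\Sigma\le CK+2C\theta^2\Sigma$, so $\Sigma\le CK$ if $\theta$ is small.

Lemma 5 now gives $\|u\|_{1+\alpha,Q_{3/4}}\le CK$. Therefore $\tilde f=f+b_I\cdot\nabla u$ satisfies $\|\tilde f\|_{*,Q_{3/4}}\le CK$.

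Let $z\in Q_{1/2}$ lie in $F_I$, and put $r=\rho_2(z)/8$. Let $p$ be the affine spatial Taylor polynomial of $u$ at $z$. On $Q_r(z)$ we have $|u-p|\le CKr^{1+\alpha}$, and on each face $u-p$ solves the purely second-order parabolic equation with source $\tilde f$.

Inside the closure of $F_I$, this cylinder meets at most one smaller face $F_{I\cup\{j\}}$. On both faces $\rho_2\ge7r$, so
$$|\tilde f|\le CKr^{\alpha-1},\qquad[\tilde f]_\alpha\le CK/r.$$
Apply (S2), rescaled, first on $F_{I\cup\{j\}}$, where there is no boundary, and then on $F_I$. On $Q_{r/4}(z)\cap F_I$, it follows that $D^2u$ and $\partial_tu$ are bounded by $CKr^{\alpha-1}$ and have $\alpha$-seminorms at most $CK/r$. For pairs of points farther apart, the supremum bound suffices. ∎

Call a direction $j$ *free* if $j\notin J$, or if the hyperplane $\{x_j=0\}$ misses $Q_1$.

**Lemma 7.** Let $u$ be a solution on $Q_1$ with facewise smooth source, and suppose $\|u\|_\infty+\|f\|_{C^4}\le K$. Differentiate $u$ at most three times in $t$ and in free directions. The result is again a solution, and it satisfies the conclusion of Lemma 6 with this $K$.

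*Proof.* Drop the free directions from $J$. This only strengthens the conclusion, and it makes $\rho_2$ invariant under translations in those directions. We shrink the cylinder slightly at each stage.

Take the time derivatives first, using fractional difference quotients as in [15, §5.3]. By Lemma 6, the function
$$\tau^{-(1+\alpha)/2}\big(u(t,x)-u(t-\tau,x)\big)$$
is bounded by $CK$. It is a solution whose source has $*$-norm at most $CK$. Applying Lemma 6 to it gives
$$|u(t,x)-2u(t-\tau,x)+u(t-2\tau,x)|\le CK\tau^{1+\alpha}.$$
So the ordinary difference quotients at scales $\tau$ and $2\tau$ differ by at most $CK\tau^\alpha$. Summing over dyadic scales shows that they are bounded by $CK$.

Apply Lemma 6 to these quotients and let $\tau\to0$. This proves the claim for $\partial_tu$, whose source is $\partial_tf$. Repeat for higher time derivatives.

For a free direction $j$, write $v^\tau=(v(\cdot+\tau e_j)-v)/\tau$. Then $|u^\tau|\le CK$, and $u^\tau$ is a solution with source
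$$f^\tau+\tfrac12a_I^\tau:D^2u(\cdot+\tau e_j)+b_I^\tau\cdot\nabla u(\cdot+\tau e_j).$$
By Lemma 6 this source has $*$-norm at most $CK$. Apply Lemma 6 to $u^\tau$ and let $\tau\to0$.

The argument iterates. At each stage, the source consists of a derivative of $f$ and smooth multiples of $D^2$ and $\nabla$ of derivatives of $u$ that are already controlled. ∎

**Proposition 8.** Under the assumptions of Lemma 7, $\|u\|_{1+\alpha,Q_{1/2}}\le CK$. At the centre of $Q_1$,
$$|\partial_tu|+|\partial_t^2u|\le CK,\qquad|D^2u|\le CK\rho_2^{\alpha-1}, \tag{4.2}$$
$$|D^n\nabla u|\le CK\rho_1^{\alpha-n}\qquad(n=1,2,3), \tag{4.3}$$
$$|D^4u|\le CK\rho_1^{\alpha-2}\rho_2^{-1}. \tag{4.4}$$
For $j\in J$, the derivative $\partial_j\nabla u$ is continuous on $\{x_j>0\}$, and at the centre
$$|\partial_j\nabla u|\le CK\min(1,x_j)^{\alpha-1}. \tag{4.5}$$
For $j\notin J$, it is continuous everywhere, and at the centre it is at most $CK$.

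*Proof.* The first bound, (4.2) and the continuity statements follow from Lemmas 6 and 7.

Let $z$ be the centre, and let $p$ be the affine spatial Taylor polynomial of $u$ at $z$. On $Q_r(z)$ with $r\le1/2$, the function $u-p$ is a solution of size at most $CKr^{1+\alpha}$. Its source $f+b_I\cdot\nabla p$ is facewise smooth, and after rescaling to the unit cylinder it has $C^4$ norm at most $CKr^2$.

Apply Lemma 7 to the rescaled function. Taking $r=\min(1,x_j)/2$ gives (4.5). Taking $r=\rho_1(z)/16$ gives
$$|\partial_t^kD^n\nabla u|\le CKr^{\alpha-2k-n}\quad\text{on }Q_{r/2}(z),\qquad1\le k+n\le3, \tag{4.6}$$
where $D$ refers to the face $F_I$ containing $z$. This includes (4.3).

For (4.4), keep $r=\rho_1(z)/16$, and let $w=\partial_j\partial_lu$ with $j,l\notin I$. By Lemma 6,
$$|w-w(z)|\le CKr^\alpha/\rho_2(z)\quad\text{on }Q_{r/2}(z)\cap F_I.$$
Differentiating the equation twice gives $(\partial_t-\frac12a_I:D^2)w=F$. Here $F$ consists of $\partial_j\partial_lf$ and smooth multiples of $D^n\nabla u$ with $n\le2$. By (4.6),
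$$|F|+r|DF|+r^2|\partial_tF|\le CKr^{\alpha-2}.$$
The interior form of (S2), applied to $w-w(z)$, gives $r^2|D^2w(z)|\le CKr^\alpha/\rho_2(z)$. ∎

## 5. The error of one phase

**Proposition 9.** Let $u$ be a solution on $(0,2]\times M$ with a time-independent, facewise smooth source $f$. Suppose that, on each chart cube, $\|f\|_{C^4}\le K$ and the oscillation of $u$ over $(0,2]$ times the cube is at most $K$. Then a unit phase started at $x_0$ satisfies
$$\Big|\mathbb E\Big[u(1,X^h_1)+\int_0^1f(X_t^h)\,dt\Big]-u(2,x_0)\Big|\le CKh.$$

*Proof.* Take $K=1$. After subtracting constants, Proposition 8 applies at all times in $[1,2]$ and at all points used below. The initial rounding changes $u$ by $O(h)$.

Consider a step from $x\in F_I$ during which the time argument of $u$ falls from $s$ to $s-\Delta$. Put $v=u(s-\Delta,\cdot)$. By (4.2),
$$u(s,x)=v(x)+\Delta(Lv+f)(x)+O(\Delta^2).$$
By the definition of the step,
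$$\mathbb Ev(X')-v(x)=\mathbb E[v(Y)-v(x)]+\mathbb E[v(Z)-v(Y)]+\Delta\sum_{i\in I}b_I^i\,\mathbb E\frac{v(Z+he_i)-v(Z)}h. \tag{5.1}$$
We estimate the three terms. Throughout, $\rho_1$ and $\rho_2$ without an argument are evaluated at $x$.

*Euler move.* Along the segment from $x$ to $Y$, the two distances change by bounded ratios. The covariance of $Y-x$ is $\Delta a_I$, and its third and fourth moment tensors are $O(\Delta^2)$. Taylor's formula and (4.2)–(4.4) give
$$\mathbb E[v(Y)-v(x)]=\Delta\Big(\tfrac12a_I:D^2v+\sum_{j\notin I}b_I^j\partial_jv\Big)(x)+O(\Delta^2\rho_1^{\alpha-2}\rho_2^{-1}).$$

*Capture.* Since $\mathbb E[Z\mid Y]=Y$, the linear Taylor term vanishes. We claim that
$$|\mathbb E[v(Z)-v(Y)]|\le Ch^2\kappa\,\rho_2^{\alpha-1}.$$
If $\rho_2\ge2h$, at most one coordinate can be rounded. On the open rounding segment, the second smallest distance is at least $3\rho_2/4$. So (4.2) and (2.3) give the claim.

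If $\rho_2<2h$, the $C^{1+\alpha}$ bound and (2.3) give the bound $Ch^{1+\alpha}\kappa$, which again implies the claim.

*Release.* We claim that
$$\mathbb E\frac{v(Z+he_i)-v(Z)}h=\partial_iv(x)+O(h\rho_1^{\alpha-1}+\Delta\rho_1^{\alpha-2}).$$
If $\rho_1<2h$, all the points involved are within $Ch$ of $x$. The error is then $O(h^\alpha)=O(h\rho_1^{\alpha-1})$.

If $\rho_1\ge2h$, then $Z=Y$. The points $Y+\tau e_i$ with $0<\tau\le h$ lie in $F_{I\setminus i}$. Because only one constraint is released, their *second* smallest distance is at least $3\rho_1/4$. By (4.2), the quotient equals $\partial_iv(Y)+O(h\rho_1^{\alpha-1})$. By (4.3) and Taylor's formula,
$$\mathbb E\partial_iv(Y)=\partial_iv(x)+O(\Delta\rho_1^{\alpha-2}).$$
This proves the claim.

The main terms in (5.1) add up to $\Delta Lv(x)$. Put $\gamma=\alpha/2$. By (2.1), $\Delta\le Ch\rho_1^{1-\gamma}$. Hence
$$\big|\mathbb Eu(s-\Delta,X')+\Delta f(x)-u(s,x)\big|\le Ch\big(\Delta\rho_1^{\gamma-1}\rho_2^{-1}+h\kappa\rho_2^{\gamma-1}\big).$$
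Sum over the steps and apply Lemma 4(c). ∎

## 6. Proof of Theorem 1

**Step 1: existence of the process.** Run unit phases indefinitely to obtain $X^h$, and let $\varphi\in C^\infty(M)$. The increments of $\varphi(X^h)$ have conditional mean $O(\Delta)$ and size $O(\sqrt\Delta)=O(\sqrt h)$. By Aldous's criterion, the processes $X^h$ are tight as $h\to0$, and their limits are continuous.

Applying (5.1) to $\varphi$ gives
$$\mathbb E\varphi(X')-\varphi(x)=\Delta L\varphi(x)+O(h^2).$$
By Lemma 4(b), on bounded time intervals the process $\varphi(X^h_t)-\int_0^tL\varphi(X^h_s)ds$ is a martingale up to an error $O(h)$ in $L^1$.

The function $L\varphi$ is continuous on the closed set $\{\rho_1\ge r\}$. Extend it from this set to a continuous $g_r$ with $|g_r|\le\|L\varphi\|_\infty$. By Lemma 4(a), replacing $L\varphi$ by $g_r$ in the integral costs $O(r)$ in $L^1$, uniformly in $h$.

Let $h\to0$ along a convergent subsequence, and then let $r\to0$. Since $g_r\to L\varphi$ boundedly and pointwise on $M$, the limit is a sticky diffusion.

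**Step 2: existence for the backward equation.** Let $F$ be Hölder continuous on each closed face and zero for $t\le0$. Define $v=\mathcal SF$ by solving
$$(\partial_t-A_I)v=F,\qquad v=0\ \text{ for }t\le0,$$
on the faces in order of increasing dimension. The Dirichlet data on each face are the values already constructed on smaller faces.

These are classical Cauchy–Dirichlet problems with continuous boundary data. The faces are convex in charts, so barriers exist and Perron's method applies [14, Chs. III, V].

Write $\|\cdot\|_t$ for the supremum norm up to time $t\le T$. The maximum principle, applied face by face, gives $\|v\|_t\le\int_0^t\|F\|_s\,ds$. Lemma 5 bounds the $C^{1+\alpha}$ norm of $v$ up to time $t$ by $C_T\|F\|_t$. By interpolation, for every $\eta>0$,
$$\|\nabla\mathcal SF\|_t\le\eta\|F\|_t+C_{\eta,T}\int_0^t\|F\|_s\,ds.$$

Now let $f(t,x)$ be facewise smooth and zero for $t\le0$. For small $\eta$ and large $k$, the map $u\mapsto\mathcal S(f+B_Iu)$ is a contraction in the seminorm $\sup_{t\le T}e^{-kt}\|\nabla u\|_t$. Its iterates from $0$ therefore converge in $C^{1+\alpha}$. By (S2), they also converge classically on each open face. The limit is a solution with source $f$ that vanishes for $t\le0$.

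**Step 3: Itô's formula.** Let $X$ be any sticky diffusion. Apply the martingale property to $(q_j+\eta)^{1+\alpha}$. By ellipticity,
$$L(q_j+\eta)^{1+\alpha}\ge c(q_j+\eta)^{\alpha-1}1_{\{0<q_j<1\}}-C.$$
Letting $\eta\downarrow0$ and summing over $j$ gives
$$\mathbb E\int_0^T\rho_1(X_t)^{\alpha-1}dt<\infty. \tag{6.1}$$

Let $u$ be a solution with facewise smooth source on an open time interval containing $[0,T]$. Split $u$ with a partition of unity. Mollify each piece in time and space, using spatial shifts that point into the orthant. This gives smooth functions $u_n$ such that $u_n$, $\nabla u_n$ and $\partial_tu_n$ converge uniformly.

By (4.5) and the accompanying continuity statement, on each face $D^2u_n\to D^2u$ pointwise, and
$$|D^2u_n|\le C\rho_1^{\alpha-1}.$$
So (6.1) lets us pass to the limit in the martingale property for $u_n(T-t,X_t)$. For the solution from Step 2, this gives
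$$\mathbb Eu(T,X_0)=\mathbb E\int_0^Tf(T-s,X_s)\,ds. \tag{6.2}$$

**Step 4: uniqueness and smoothing.** Take $f(t,x)=\chi(t)\phi(x)$ with $\chi\in C_c^\infty(0,T)$ and $\phi$ smooth. By (6.2) and path continuity, the initial law determines all one-dimensional distributions. This implies uniqueness in law and the Markov property [16, Theorem 4.4.2].

Next let $\phi$ be smooth, and let $f$ be facewise smooth and independent of time. Let $\chi_n$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/n,\infty)$. By (6.2), the solutions with sources $\chi_n'\phi+\chi_nf$ converge pointwise and locally boundedly to
$$u(t,\cdot)=P_t\phi+\int_0^tP_sf\,ds. \tag{6.3}$$
For $t>1/n$ their source is $f$. By Lemma 6, the function (6.3) is therefore a solution with source $f$ on $(0,\infty)\times M$. Uniform approximation extends this to continuous $\phi$.

Lemma 6, rescaled by $\sqrt t$, gives the smoothing bound of Theorem 1 for continuous $\phi$. That bound is preserved under bounded pointwise limits, so it holds for bounded Borel $\phi$. Thus $X$ is Feller, and hence strong Markov.

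**Step 5: ergodicity.** We claim that there is $\theta<1$ with $\operatorname{osc}P_1\phi\le\theta\operatorname{osc}\phi$ for all continuous $\phi$.

Suppose not. Choose $0\le\phi_n\le1$ with $\operatorname{osc}P_1\phi_n\to1$. By Lemma 6, a subsequence of $P_t\phi_n$ converges locally uniformly on $(0,\infty)\times M$ to a solution $u$. It satisfies $0\le u\le1$ and $u(t+s,\cdot)=P_su(t,\cdot)$, and $u(1,\cdot)$ takes both values $0$ and $1$.

Among the points $(t,x)\in(0,1]\times M$ where $u=1$, choose one with $|I(x)|$ minimal. Start $X$ at $x$. Almost surely $u(t-s,X_s)=1$ for all $s<t$, so $|I(X_s)|\ge|I(x)|$.

Let $\tau>0$ be the minimum of $t/2$ and the first time that a constraint outside $I(x)$ vanishes. Then $I(X_s)=I(x)$ for $s<\tau$. Any $i\in I(x)$ would give
$$0=\mathbb Eq_i(X_\tau)=\mathbb E\int_0^\tau B_{I(x)}q_i(X_s)\,ds>0.$$
So $x$ is an interior point. The interior of $M$ is connected, and the strong maximum principle gives $u(t,\cdot)\equiv1$. Then $u(1,\cdot)\equiv1$, a contradiction.

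The claim says that $P_1$ contracts total variation distances by the factor $\theta$. This gives the unique invariant law and exponential convergence.

Finally consider (1.1), and put $\tilde\pi=\sum_Iw_I\mathrm{vol}_{F_I}$. The divergence theorem gives $\int L\varphi\,d\tilde\pi=0$ for smooth $\varphi$. Since $\rho_1^{\alpha-1}\in L^1(\tilde\pi)$, the approximation in Step 3 extends this to $\varphi=P_t\phi$. Hence $\tilde\pi$ is invariant. ∎

Steps 1 and 4 also show that repeated unit phases converge in law to $X$ on path space.

## 7. Proof of Theorem 2

Every phase of Algorithm A has $\varepsilon\le2^{1/4}\sqrt h\le1/8$, as required. At most $T$ phases start with $R>2$, and these have $\ell=1$. After them, $\ell$ decreases by the factor $\sqrt2$ in each phase. By Lemma 4(b), the expected number of steps is at most
$$Ch^{-1}\sum_{\text{phases}}\ell^{\beta/2}\le C(1+T)/h.$$

Let $u$ be given by (6.3). By linearity we treat $\phi$ and $f$ separately, each normalized to have norm one. For a phase that starts with remaining time $R$, apply Proposition 9 to the rescaling of $u$ on the time interval $(R-2\ell^2,R]$. The total error is the sum of the errors of the phases, plus the error on the final interval.

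*Phases with $R>2$.* By Theorem 1, we may take $K=Ce^{-\mu R}$ for the part involving $\phi$, and $K=C$ for the part involving $f$. The total errors are $O(h)$ and $O(Th)$, respectively.

*Phases with $R\le2$.* Embed $M$ in a Euclidean space and apply the martingale property to $|\cdot-y|^2$. This gives $\mathbb E_y|X_s-y|^2\le Cs$. Hence
$$|u(s,y)-\phi(y)|\le Cs^{\beta/2}\qquad(s\le2). \tag{7.1}$$
We may therefore take $K=C\ell^\beta$. The error of the phase is at most
$$C\ell^\beta\cdot h\ell^{-\beta/2}=Ch\ell^{\beta/2}.$$
These errors sum to $O(h)$.

*The final interval.* Its length is at most $h^{2/\beta}$, so by (7.1) it contributes $O(h)$. ∎

## 8. Proof of Theorem 3

It suffices to test against continuous $\phi$ with $|\phi|\le1$. Put $u(s,\cdot)=P_s\phi$.

As in Section 7, the phases with $R>2$ contribute total error $O(h)$ and expected cost $O(T/h)$. Conditionally on its starting point, each later phase contributes error $O(h)$ and expected cost $O(1/h)$. It remains to prove two statements:

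1. The final Gaussian step has error $O(h)$.
2. The expected number of phases with $R\le2$ is $O(\log(1/h))$.

### 8.1 The Gaussian step

Suppose the step starts at $x\in F_I$, and put $\rho=\rho_1(x)$. On the face, choose a smooth cutoff $0\le\chi\le1$ supported in $\{|y-x|_\infty<\rho/2\}$, with $\chi(x)=1$ and $|D\chi|\le C/\rho$. Let $p_t$ be the density of $N(x,ta_I(x))$, and set
$$\Psi(s)=\int u(s,y)\chi(y)p_{R-s}(y)\,dy.$$
Then $\Psi(R-)=P_R\phi(x)$. The value $\Psi(0+)$ differs from the expectation of $\phi$ at the output by at most
$$\mathbb E(1-\chi(Y))\le C\sqrt R/\rho.$$

By Lemma 6, rescaled, $|\nabla u(s,\cdot)|\le Cs^{-1/2}$. So on the face,
$$\partial_su=\tfrac12\operatorname{div}(a_IDu)+O(s^{-1/2}).$$
Integrating by parts, with $p=p_{R-s}$,
$$2\frac{d\Psi}{ds}=\int\chi\,(a_I(x)-a_I)Du\cdot Dp-\int p\,a_IDu\cdot D\chi+\int u\,a_I(x)D\chi\cdot Dp+O(s^{-1/2}).$$
We have $\int|y-x||Dp|\le C$ and $\int|Dp|\le C(R-s)^{-1/2}$. Therefore
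$$\Big|\frac{d\Psi}{ds}\Big|\le C\rho^{-1}\big(s^{-1/2}+(R-s)^{-1/2}\big).$$
The error of the step is thus at most $C\sqrt R/\rho\le Ch$. If the face has dimension zero, the same bound follows from $|\partial_su|\le Cs^{-1/2}$.

### 8.2 The number of phases

Number the phases with $R\le2$ by $k=0,1,\dots$, and imagine running all of them. Then $\ell_{k+1}=\ell_k/\sqrt2$ and $\ell_k\le2^{-k/2}$. The thresholds $\delta$ decrease, so for $k\ge1$ the initial rounding does nothing.

Fix $j$. Let $q$ and $q^+$ be the values of $q_j$ at the start and end of phase $k$. For a constant $A\ge2$, define
$$V_k=1_{\{q>0\}}\min(1,A\ell_k/q).$$
We show that, for a suitable $A$, some $\theta\in[0.9,1)$, and all small $h$,
$$\mathbb E[V_{k+1}\mid\text{start of phase }k]\le\theta V_k+C\ell_k/h\qquad(k\ge1). \tag{8.1}$$

*Case $q=0$.* From any starting point, the probability that $j$ is released during the phase is at most $C\ell_k^2/(h\ell_k)=C\ell_k/h$. This gives (8.1).

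*Case $q\ge A\ell_k$.* By (2.2), $\mathbb E(q^+-q)^2\le C\ell_k^2$. Hence $\mathbb P(q^+<0.9q)\le CV_k/A^2$, and
$$\mathbb EV_{k+1}\le\Big(\frac1{0.9\sqrt2}+\frac C{A^2}\Big)V_k.$$
Fix $A$ so large that the right side is at most $0.9V_k$.

*Case $0<q<A\ell_k$.* Here $V_k=1$. Rescale to a unit phase, so that $q_j$ starts below $A$. The function $q_j$ is a chart coordinate until it first leaves $(0,1/\ell_k)$. Up to that time, its martingale increments have size at most $C\sqrt\Delta$ and conditional variance at least $\lambda\Delta$. Its accumulated drift is at most a constant $C_1$. After that time, continue the martingale with increments $\pm\sqrt\Delta$, using independent fair signs.

Divide the phase into $n$ time windows of equal length, and take $h$ so small that $\Delta\le1/(2n)$. Over the steps that start in one window, the martingale increment has conditional mean zero and conditional variance at least $c/n$. By Burkholder's inequality, its conditional fourth moment is at most $C/n^2$.

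By Hölder's inequality and the Paley–Zygmund inequality, this increment is at most $-c'/\sqrt n$ with conditional probability at least $c'$. Here $c'>0$ does not depend on $n$. Fix $n$ with $c'\sqrt n>A+C_1$.

With probability at least $(c')^n$, this happens in every window, and then $q_j$ must have left $(0,1/\ell_k)$. By optional stopping, it leaves through the upper end with probability at most $(A+C_1)\ell_k$. If it reaches zero, then $V_{k+1}=0$ unless it is released again. Thus
$$\mathbb EV_{k+1}\le1-(c')^n+C\ell_k/h,$$
which completes the proof of (8.1).

Iterating (8.1) gives $\mathbb EV_k\le C\theta^k/h$.

Algorithm B runs phase $k$ only if $\rho_1<\sqrt2\,\ell_k/h$. In that event, either $\sqrt2\,\ell_k>h$, or $V_k\ge h$ for some constraint $j$. By Markov's inequality, phase $k$ is run with probability at most $\min(1,C\theta^kh^{-2})$. The sum of these probabilities over $k$ is $O(\log(1/h))$. ∎
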